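\documentclass[10pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\NL}{\mathrm{NL}}
\newcommand{\UL}{\mathrm{UL}}
\newcommand{\coUL}{\mathrm{coUL}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Higher Genus inside UL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that reachability in an $n$-vertex directed graph, given with an embedding on a surface of genus $2^{O(\sqrt{\log n})}$, can be decided in unambiguous logspace. The previous bound on the genus, due to Gupta, Sharma and Tewari, was $O(\log n)$. For layered graphs we reach genus $2^{O(\log^{2/3} n)}$. Any exponent larger than $2/3$ would improve on the $O(\log^{3/2} n)$-space unambiguous simulation of $\NL$ by van Melkebeek and Prakriya. We also consider layered graphs of genus $g\ge 2$ that come without an embedding, and show that unambiguous space $O(\log n\sqrt{\log g})$ suffices for them.
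\end{abstract}

\section{Introduction}

Reachability in directed graphs is complete for $\NL$, and most questions about nondeterministic space can be phrased as questions about this one problem. The question that concerns us here is whether nondeterminism can be made unambiguous. The class $\UL$ consists of the languages accepted by nondeterministic logspace machines that never have two accepting computations on the same input. It is a long-standing open problem whether $\UL=\NL$.

There is good evidence that the two classes coincide. Reinhardt and Allender \cite{RA} proved that reachability is in $\UL$ once the arcs carry small weights that make shortest paths unique. Random weights do this, so the classes are equal in the nonuniform setting, and also in the uniform setting under a plausible hardness assumption \cite{ARZ}. The best unconditional result that we know is that of van Melkebeek and Prakriya \cite{vMP}, who improved on \cite{KT} by simulating $\NL$ unambiguously in space $O(\log^{3/2}n)$ and polynomial time.

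Logarithmic space has been achieved under topological restrictions; see \cite{Vin} for a survey. Bourke, Tewari and Vinodchandran \cite{BTV} placed planar reachability in $\UL$, and the result was extended to every fixed surface \cite{KV,DKTV}. In 2019, Gupta, Sharma and Tewari \cite{GST} extended it to graphs given with an embedding of genus $O(\log n)$. Their method divides the paths into $2^{2g}$ topological types and uses a hash function to tell all the types apart, so it stops at logarithmic genus. As far as we know, even polylogarithmic genus has remained open. Larger genus has been handled under further hypotheses. Stolee and Vinodchandran \cite{SV} give a deterministic logspace algorithm for acyclic graphs in which both the genus and the number of sources are $2^{O(\sqrt{\log n})}$. Very recently, Choudhury, Gupta and Tewari \cite{CGT} have isolated paths in embedded graphs whose cycles or cuts have a restricted structure.

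Our starting point is a paper on a different subject. Allender, Datta, Karnaukhov, Pochuev, Roy and Shekhovstov \cite{ADK} prove that constant-width circuits of polynomial size and polylogarithmic genus compute only functions in $\mathrm{ACC}^0$. They observe that, because genus is additive, a layered graph of genus $g$ can be cut greedily into $O(g)$ pieces, each planar or just one step long. They apply a theorem about the planar case to every piece, and combine the few pieces recursively. That last step depends on the width being constant. We show that the plan can be carried out for reachability in graphs of unbounded width. What takes the place of small width is the fact that, after a suitable weighting, only $O(g)$ vertices of each layer can take part in a tie between shortest paths.

For graphs with $n$ vertices and genus $g\ge2$, we solve reachability unambiguously within the following space bounds:
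\begin{itemize}
\item $O(\log n+\sqrt{\log n}\,\log g)$ for arbitrary digraphs, given with an embedding;
\item $O(\log n+\log^{3/2}g)$ for layered digraphs, given with an embedding;
\item $O(\log n\sqrt{\log g})$ for layered digraphs, given without one.
\end{itemize}
The first bound is our main theorem. It puts reachability in $\UL\cap\coUL$ for genus $2^{O(\sqrt{\log n})}$, and in particular for polylogarithmic genus, with no other assumption on the graph. The second does the same for layered graphs of genus $2^{O(\log^{2/3}n)}$. When $g$ is polynomial in $n$, all three become the space bound of \cite{vMP}. The last two use the greedy cut of \cite{ADK} directly. In the first, the layers are the unknown distances from the start vertex, so the cut cannot be computed. It is still true that ties arise in only $O(g)$ layers, and we break them without knowing which layers these are.

Several of our tools come from elsewhere. Weights that measure enclosed area originate, in this context, in \cite{BTV,TV}. Their construction from a spanning tree of the dual graph appears in the work of Erickson, Fox and Lkhamsuren \cite{EFL}, and the principle that such weights leave only topologically nontrivial ties underlies \cite{DKTV,EFL,GST}. Our tie-breaking weights are a variant of those of \cite{vMP}, where one hash function is reused at well-separated scales, and we shorten vertex names modulo a prime as in \cite{FKS}. The new points are that these hash functions need only $O(\log g+\log\log n)$ bits, and that for layered graphs they need to be applied at only $O(g)$ layers.

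\section{Definitions and Preliminaries}\label{defsec}

Our digraphs have vertex set $\{1,\dots,n\}$ with $n\ge4$, and have no loops or parallel arcs. (Two arcs in opposite directions are allowed.) Paths and walks are directed. Connectivity, planarity and genus refer to the undirected graph that has one edge for each arc. Logarithms are to base two.

\begin{definition}
A digraph is {\em layered} if it comes with a partition of its vertices into layers $V_0,V_1,\dots$ such that each arc goes from a layer to the next one. We write $G[a,b]$ for the subgraph induced by $V_a\cup\dots\cup V_b$.
\end{definition}

\begin{definition}
An {\em embedded digraph} is a digraph together with a cyclic order of the arcs at each vertex. These orders determine an embedding of each component on an orientable surface. If the component has $n$ vertices, $m\ge1$ arcs and $F$ faces, the genus $g$ of that surface satisfies $n-m+F=2-2g$. The {\em genus of the embedding} is the sum over the components. The {\em genus of a digraph} is the least genus of its embeddings.
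\end{definition}

A drawing on an orientable surface of genus $g$, for instance on a polygonal schema as in \cite{GST}, gives cyclic orders of genus at most $g$. For background see \cite{MT}. We rely on two known results.

\begin{theorem}[\cite{BHKY}]\label{thm:add}
The genus of a graph is the sum of the genera of its components. Hence a graph of genus $g$ contains at most $g$ vertex-disjoint nonplanar subgraphs.
\end{theorem}

\begin{theorem}[\cite{Rei,AM}]\label{thm:logspace}
In deterministic logspace one can decide undirected connectivity, decide planarity, and find a planar embedding of a planar graph.
\end{theorem}

\begin{definition}
A nondeterministic machine solves a problem {\em unambiguously} if, on each input, exactly one computation ends without aborting, and this computation gives the correct answer.
\end{definition}

A decision problem that is solved unambiguously in space $O(\log n)$ lies in $\UL\cap\coUL$. Our algorithms compute the {\em distance} from $s$ to $t$, that is, the least number of arcs on a path from $s$ to $t$, or $\infty$ if there is no path.

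The {\em cycle rank} of a digraph is the number of arcs, minus the number of vertices, plus the number of components. An integer weighting $\lambda$ of the arcs is {\em exact} on a subgraph $H$ if there is a function $\pi$ with $\lambda(u,v)=\pi(v)-\pi(u)$ for every arc $(u,v)$ of $H$.

\begin{definition}
Fix a vertex $s$ and a weighting $\lambda$. A path from $s$ to $v$ is {\em optimal} if it has as few arcs as possible and, subject to that, has the least total weight. The {\em tight graph} of $\lambda$ is the union of all optimal paths starting at $s$.
\end{definition}

Let $H$ be the tight graph. Write $d(v)$ and $\pi(v)$ for the number of arcs and the weight of an optimal path to $v$. Prefixes of optimal paths are optimal, so each arc $(u,v)$ of $H$ satisfies $d(v)=d(u)+1$ and $\pi(v)=\pi(u)+\lambda(u,v)$. Thus $H$ is layered by $d$, the weighting $\lambda$ is exact on $H$, and the paths of $H$ that start at $s$ are precisely the optimal paths.

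Finally, we need the double inductive counting of Reinhardt and Allender \cite{RA}. We include the proof, since our costs depend on the position of an arc in the walk.

\begin{lemma}\label{lem:count}
Let $S\ge\log n$. Give each walk $s=v_0,v_1,\dots,v_j$ with $j\le n$ the cost $\sum_{i=1}^j c(i,v_{i-1},v_i)$, where $c$ takes positive integer values of $O(S)$ bits and is computable in space $O(S)$. Suppose that a walk with fewer arcs always costs less than a walk with more. Then in space $O(S)$ one can unambiguously decide whether every vertex reachable from $s$ has a unique cheapest walk, and if so compute the distance from $s$ to $t$.
\end{lemma}

\begin{proof}
At stage $j$ we know that each vertex within distance $j$ of $s$ has a unique cheapest walk. We also know the number $N_j$ of these vertices and the total cost $C_j$ of these walks. Initially $N_0=1$ and $C_0=0$.

A {\em scan} goes through the vertices in order. For each $v$ it either skips $v$, or guesses a walk from $s$ to $v$ with at most $j$ arcs. At the end it aborts unless it has guessed $N_j$ walks of total cost $C_j$. To survive, it must reach every vertex within distance $j$, each by its cheapest walk. So exactly one run survives, and it enumerates these vertices with their distances and costs.

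To pass to stage $j+1$ we perform one scan for each vertex $z$. If $z$ is not enumerated, the scan minimizes the cost of $v$ plus $c(j+1,v,z)$, over the enumerated vertices $v$ with an arc to $z$. Any such $v$ is at distance exactly $j$. If the minimum is attained twice, then $z$ has two cheapest walks and we stop. If it is attained once, then $z$ is at distance $j+1$ and has a unique cheapest walk, and we add its contribution to the new totals. At stage $n-1$, a last scan gives the distance to $t$.
\end{proof}

\section{Few Pieces and Few Cycles Give Unambiguity}\label{isosec}

This section contains no topology. We show that ties are cheap to break when the tight graph has small cycle rank and can be cut into few pieces that contain no ties themselves.

\begin{theorem}\label{thm:iso}
Suppose that, from an input containing a digraph and vertices $s$ and $t$, we can compute in logspace a weighting $\lambda$ with values of $O(\log n)$ bits, and integers $0=t_0<t_1<\dots<t_q\le n$. Suppose that the tight graph $H$ of $\lambda$ has no vertex beyond layer $t_q$, and that
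\begin{equation}\label{eq:pieces}
\mbox{no piece $H[t_i,t_{i+1}]$ contains two different paths with the same endpoints.}
\end{equation}
Then the distance from $s$ to $t$ can be computed unambiguously in space
\[
O\bigl(\log n+\sqrt{\log(q+2)}\cdot\log(k+2)\bigr),
\]
where $k$ is the cycle rank of $H$. The algorithm is given neither $H$ nor $k$.
\end{theorem}

\begin{proof}
Call a vertex a {\em merge} if it has at least two incoming arcs in $H$. Call a vertex {\em live} if $H$ has a path of positive length from it to a merge. Our first lemma is the substitute for small width.

\begin{lemma}\label{lem:live}
There are at most $k$ merges, and each layer of $H$ contains at most $2k$ live vertices.
\end{lemma}

\begin{proof}
Every vertex of $H$ is reachable from $s$, so $k=\sum_{v\ne s}(\mathrm{indegree}_H(v)-1)$. Hence there are at most $k$ merges, and at most $2k$ arcs enter them. For each live vertex $u$, choose a path of positive length from $u$ to a merge with no merge in its interior, and assign to $u$ the last arc of this path. The interior vertices have indegree one. So, given this arc and the layer of $u$, we recover $u$ by walking backwards. The assignment is therefore injective on each layer.
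\end{proof}

Next we define the weights that break the ties. Let $\ell=\lceil\log(q+2)\rceil$ and $D=\lceil\sqrt\ell\,\rceil$. Extend the sequence $t_i$ up to index $2^\ell$, by putting $t_{i+1}=t_i+1$ for $i\ge q$. Condition (\ref{eq:pieces}) still holds. For $0<i<2^\ell$, the {\em level} of layer $t_i$ is the exponent of the largest power of two dividing $i$. The other layers have no level.

A {\em seed} consists of a prime $R$ and numbers $a_0,\dots,a_{D-1}\in\{0,\dots,R-1\}$. Given a seed, put $\Gamma=2^{D+2}R$ and
\[
\omega(j,v)=\begin{cases}
\Gamma^{\lfloor\nu/D\rfloor}\cdot\bigl((a_{\nu\bmod D}\cdot v)\bmod R\bigr)&\mbox{if layer $j$ has level $\nu$,}\\
0&\mbox{if layer $j$ has no level.}
\end{cases}
\]
For a vertex $v$ of $H$ we write $\omega(v)$ for $\omega(d(v),v)$. The {\em load} of a path in $H$ is the sum of $\omega$ over its interior vertices. A path is {\em lightest} if it has the least load among the paths in $H$ with the same endpoints.

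\begin{lemma}\label{lem:seed}
There is a seed with $\log R=O(\log(k+2)+\log\log n)$ for which every vertex of $H$ has a unique lightest path from $s$.
\end{lemma}

\begin{proof}
If $k=0$ then $H$ is a tree and any seed works, so let $k\ge1$. For $0\le\nu\le\ell$, a {\em block of order $\nu$} is a graph $H[t_{j2^\nu},t_{(j+1)2^\nu}]$ with $0\le j<2^{\ell-\nu}$. A block of order $\nu+1$ consists of two blocks of order $\nu$, which share a {\em middle layer} of level $\nu$. For each $\nu'\le\nu$, exactly $2^{\nu-\nu'}$ of its interior layers have level $\nu'$, and none has a higher level.

Call $(\nu,x,u,v,y)$ a {\em threat} if, in some block of order $\nu+1$,
\begin{itemize}
\item $x$ is in the first layer, and $u\ne v$ are in the middle layer;
\item $y$ is a merge that lies after the middle layer; and
\item $H$ has a path from $x$ to $y$ through $u$, and another through $v$.
\end{itemize}
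The set of threats does not depend on the seed. The block is determined by $\nu$ and $y$, and the vertices $x,u,v$ are live. By Lemma~\ref{lem:live} there are at most $T=\ell k(2k)^3$ threats. Write $\mu(\cdot,\cdot)$ for the load of a lightest path between two vertices. We say that the threat {\em occurs} if
\begin{equation}\label{eq:tie}
\mu(x,u)+\omega(u)+\mu(u,y)=\mu(x,v)+\omega(v)+\mu(v,y).
\end{equation}

{\em If no threat occurs, then the seed works.} We prove by induction on $\nu$ that, in every block of order $\nu$, there is at most one lightest path from any vertex $x$ of the first layer to any vertex $y$ of the block. The case $\nu=0$ follows from (\ref{eq:pieces}), and the case $\nu=\ell$ is what we want. Suppose that the statement holds for $\nu$ and fails in a block of order $\nu+1$. Choose a counterexample with $y$ in the earliest possible layer, and take two lightest paths from $x$ to $y$. By the inductive hypothesis, $y$ lies after the middle layer. The two paths have different last arcs, since otherwise removing that arc would give an earlier counterexample. So $y$ is a merge. Let $u$ and $v$ be the vertices at which the paths cross the middle layer. If $u=v$, the inductive hypothesis for the two halves shows that the paths coincide. Hence $(\nu,x,u,v,y)$ is a threat, and it occurs.

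{\em Choosing the prime.} For each threat, the nonzero integer $u-v$ has at most $\log n$ prime factors. So among the first $\lceil T\log n\rceil+T+1$ primes there is a prime $R>T$ that divides none of these differences. Since the $j$th prime is $O(j^2)$ and $\ell=O(\log n)$, we have $\log R=O(\log(k+2)+\log\log n)$.

{\em Choosing the multipliers.} Choose $a_0,\dots,a_{D-1}$ uniformly and independently. It suffices to show that each threat $(\nu,x,u,v,y)$ occurs with probability at most $1/R$, because $T<R$. Put $a=a_{\nu\bmod D}$ and $\sigma=\Gamma^{\lfloor\nu/D\rfloor}$, and fix all the multipliers other than $a$. Let $h(z)=az\bmod R$, so that $\omega(u)=\sigma h(u)$ and $\omega(v)=\sigma h(v)$.

Define $\mu'$ like $\mu$, but with $\omega$ replaced by zero on all layers whose level is congruent to $\nu$ modulo $D$. Then $\mu'$ does not depend on $a$. Consider any path from $x$ to $u$ together with any path from $u$ to $y$. Their interior vertices have lost weight only on the levels $\nu-jD$ with $j\ge1$. The block has $2^{jD}$ layers of level $\nu-jD$, and each contributes less than $R\sigma\Gamma^{-j}$. The total loss is therefore less than
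\[
\sum_{j\ge1}2^{jD}R\sigma\Gamma^{-j}=R\sigma\sum_{j\ge1}(4R)^{-j}=\frac{R\sigma}{4R-1}<\frac\sigma2 .
\]
Taking minima over the paths, we see that $\mu(x,u)+\mu(u,y)$ exceeds $\mu'(x,u)+\mu'(u,y)$ by an amount in $[0,\sigma/2)$. The same holds with $v$ in place of $u$. Put
\[
\Delta=\mu'(x,u)+\mu'(u,y)-\mu'(x,v)-\mu'(v,y).
\]
Then (\ref{eq:tie}) implies
\[
\bigl|\Delta/\sigma+h(u)-h(v)\bigr|<1/2 .
\]
As $\Delta$ does not depend on $a$, this leaves at most one possible value for the integer $h(u)-h(v)$. But $h(u)-h(v)\equiv a(u-v)\pmod R$, and $u-v$ is invertible modulo $R$. So at most one value of $a$ makes the threat occur.
\end{proof}

It remains to describe the algorithm. Let $\Lambda=n^{O(1)}$ be an upper bound on $|\lambda|$. Given a seed, let $\Omega=R\Gamma^{\lfloor\ell/D\rfloor}$, which is an upper bound on $\omega$, and put
\[
K_1=n\Omega+1,\qquad K_2=(2n\Lambda+1)K_1,\qquad c(i,u,v)=K_2+K_1\lambda(u,v)+\omega(i,v).
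\]
These costs are positive. They order the walks of at most $n$ arcs first by length, then by $\lambda$-weight, and then by the sum of $\omega$. So the cheapest walks from $s$ to a vertex are exactly its lightest paths in $H$.

The algorithm runs through the seeds in order of increasing $R$. It applies Lemma~\ref{lem:count} to each, until it meets a seed for which the cheapest walks are unique, and then it outputs the distance. Each call has exactly one surviving computation, and hence so does the whole algorithm. It stops no later than the seed of Lemma~\ref{lem:seed}.

A seed occupies $O(D\log R)$ bits, and
\[
\log\Omega=O\bigl(\log R+(\ell/D)(D+\log R)\bigr)=O(\ell+\sqrt\ell\,\log R).
\]
The costs can be computed in space proportional to $\log n$ plus these two quantities. Since $\ell=O(\log n)$ and $\sqrt\ell\,\log\log n=O(\log n)$, the total space is $O(\log n+\sqrt\ell\,\log(k+2))$.
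\end{proof}

\section{Small Genus Puts Reachability in UL}\label{mainsec}

To apply Theorem~\ref{thm:iso} we need a bound on the cycle rank and a way to cut. The first comes from area weights.

\begin{lemma}\label{lem:area}
Given a digraph with an embedding of genus $g$, one can compute in logspace an integer weighting $\alpha$, with $|\alpha|\le2n^2$, such that every subgraph on which $\alpha$ is exact has cycle rank at most $2g$.
\end{lemma}

\begin{proof}
Cycle rank and the genus of an embedding both add over components. So we may assume that the digraph is connected, with $m\ge1$ arcs and $F\le2m\le2n^2$ faces. The dual graph has a vertex for each face and, for each arc, an edge joining the faces on its left and right. It is connected. Take a spanning tree of the dual, rooted at a face $f_0$, and let $N(f)$ be the number of faces in the subtree rooted at $f$. If the dual of an arc $e$ joins $f$ to its parent in this tree, put $\alpha(e)=N(f)$ when $f$ is on the left of $e$, and $\alpha(e)=-N(f)$ when it is on the right. Put $\alpha(e)=0$ for the other arcs.

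This can be done in logspace. The faces are traced from the cyclic orders. For the tree, we keep a dual edge when its ends are not connected by earlier dual edges. That test, the direction of each tree edge, and the numbers $N(f)$ all reduce to undirected connectivity (Theorem~\ref{thm:logspace}).

For a set $X$ of faces, let $\partial X(e)$ be $1$ if only the left face of $e$ is in $X$, let it be $-1$ if only the right face is, and let it be $0$ otherwise. Then $\partial X=\sum_{f\in X}\partial\{f\}$ is a sum of closed boundary walks, so it is a circulation: at each vertex, the sum over incoming arcs equals the sum over outgoing arcs. For $f\ne f_0$, the sum $\sum_e\alpha(e)\,\partial\{f\}(e)$ equals $N(f)$ minus the sum of $N$ over the children of $f$, which is $1$. Hence
\begin{equation}\label{eq:area}
\sum_e\alpha(e)\,\partial X(e)=|X|\qquad\mbox{whenever $f_0\notin X$.}
\end{equation}

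Now let $\alpha$ be exact on $H$. Add to $H$ the missing vertices and a minimal set of arcs that makes it connected. Call the result $H'$, and let $m'$ be its number of arcs. The added arcs are bridges of $H'$. So $H'$ has the same cycle rank as $H$, and every circulation supported on $H'$ is supported on $H$.

We claim that the dual stays connected when the duals of the arcs of $H'$ are deleted. If not, let $X$ be a resulting component that misses $f_0$. Then $\partial X$ is supported on $H'$, and thus on $H$. An exact weighting sums to zero against a circulation, which contradicts (\ref{eq:area}). The claim gives $m-m'\ge F-1$. So the cycle rank of $H$ is $m'-n+1\le m-F-n+2=2g$.
\end{proof}

The cut is provided by \cite[Lemma 4]{ADK}. We repeat the argument in order to record that it runs in logspace and needs no embedding.

\begin{lemma}\label{lem:cut}
Given a layered digraph $G$ with nonempty layers $V_0,\dots,V_r$, one can compute in logspace indices $0=t_0<\dots<t_q=r$ such that each piece $G[t_i,t_{i+1}]$ is planar or has $t_{i+1}=t_i+1$. If $G$ has genus at most $g$, then $q\le3g+1$.
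\end{lemma}

\begin{proof}
While $t_i<r$, let $t_{i+1}$ be the largest $j$ with $t_i<j\le r$ for which $G[t_i,j]$ is planar, or $t_i+1$ if there is no such $j$. Only the current index has to be stored, so Theorem~\ref{thm:logspace} gives the space bound. For each $i\le q-2$, the graph $G[t_i,t_{i+1}+1]$ is nonplanar, and it lies within $G[t_i,t_{i+2}]$. Those with $i$ divisible by three are therefore vertex-disjoint. There are at least $(q-1)/3$ of them, and by Theorem~\ref{thm:add} there are at most $g$.
\end{proof}

We begin with layered graphs, where the two lemmas can be used together.

\begin{theorem}\label{thm:layered}
Reachability in a layered digraph can be decided unambiguously
\begin{enumerate}
\item in space $O(\log n\sqrt{\log(g+2)})$, if the digraph has genus $g$;
\item in space $O(\log n+\log^{3/2}(g+2))$, if an embedding of genus $g$ is given.
\end{enumerate}
In particular, for embedded layered digraphs of genus $2^{O(\log^{2/3}n)}$ the problem is in $\UL\cap\coUL$.
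\end{theorem}

\begin{proof}
Delete the layers before that of $s$, and those beyond the first empty layer after it. This does not increase the genus. Every vertex of $V_j$ that is reachable from $s$ is now at distance $j$, so the layers of any tight graph agree with those of $G$.

Cut $G$ into $q\le3g+1$ pieces by Lemma~\ref{lem:cut}. The pieces partition the arcs. On each planar piece, compute a planar embedding and apply Lemma~\ref{lem:area} to it. Let $\beta$ be the weighting obtained in this way, with $\beta=0$ on the nonplanar pieces. If $\beta$ is exact on a tight graph $H$, then $H$ satisfies (\ref{eq:pieces}). Indeed, its part in a planar piece has cycle rank zero, and so is a forest. In any other piece, a path has at most one arc.

For the first bound, apply Theorem~\ref{thm:iso} with $\lambda=\beta$ and the trivial estimate $k\le n^2$.

For the second, let $\alpha$ be the weighting that Lemma~\ref{lem:area} gives for the whole embedding. Put $\lambda=(4n^3+1)\alpha+\beta$, and let $H$ be its tight graph. Two paths in $H$ from $s$ to the same vertex have equal $\lambda$-weight, and their $\beta$-weights differ by at most $4n^3$. So they have equal $\alpha$-weight and equal $\beta$-weight. It follows that both $\alpha$ and $\beta$ are exact on $H$. Hence $k\le2g$ and (\ref{eq:pieces}) holds, and Theorem~\ref{thm:iso} applies.
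\end{proof}

Theorem~\ref{thm:layered} extends to acyclic digraphs given in topological order, since subdividing the arcs makes them layered without changing the genus.

In an arbitrary digraph we cannot run the greedy procedure, and we cut at every layer instead. This costs less than one might expect, because the number of pieces enters Theorem~\ref{thm:iso} only through the square root of its logarithm.

\begin{theorem}\label{thm:main}
Given a digraph with an embedding of genus $g$, the distance from $s$ to $t$ can be computed unambiguously in space $O(\log n+\sqrt{\log n}\,\log(g+2))$. In particular, reachability in embedded digraphs of genus $2^{O(\sqrt{\log n})}$ is in $\UL\cap\coUL$.
\end{theorem}

\begin{proof}
Let $\lambda$ be the weighting of Lemma~\ref{lem:area}. It is exact on its own tight graph, so $k\le2g$. Take $q=n$ and $t_i=i$. Condition (\ref{eq:pieces}) holds because there are no parallel arcs, and Theorem~\ref{thm:iso} gives the bound.
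\end{proof}

Theorem~\ref{thm:main} and the second part of Theorem~\ref{thm:layered} also hold for nonorientable surfaces. From a connected digraph cellularly embedded on a surface with $g$ crosscaps, one obtains in logspace its orientable double cover, which has $2n$ vertices and genus $g-1$. The cover of a layered digraph is layered. Walks lift to the cover, so the distance from $s$ to $t$ is the smaller of the distances from one lift of $s$ to the two lifts of $t$.

Our last result shows that a better exponent in Theorem~\ref{thm:layered} would have consequences for all of $\NL$.

\begin{proposition}\label{prop:barrier}
Let $0<c\le1$ be rational. If reachability in embedded layered digraphs of genus at most $2^{\log^c n}$ is in $\UL$, then every language in $\NL$ is accepted in space $O(\log^{1/c}n)$ by a machine with at most one accepting computation on each input.
\end{proposition}

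\begin{proof}
Reachability in layered digraphs is complete for $\NL$ under logspace reductions. Given an instance with $N$ vertices, choose arbitrary cyclic orders. The genus is then at most $N^2$. Add isolated vertices until there are $n=2^{\lceil(2\lceil\log N\rceil)^{1/c}\rceil}$ in all, so that $N^2\le2^{\log^c n}$. Each bit of the new instance can be computed deterministically in space $O(\log n)=O(\log^{1/c}N)$, and we run the assumed algorithm on it.
\end{proof}

\section{Discussion}

By Proposition~\ref{prop:barrier}, an exponent above $2/3$ for layered graphs would improve the space bound of \cite{vMP}, and genus $n^\varepsilon$ would give $\UL=\NL$. We know of no such obstacle to raising the exponent in Theorem~\ref{thm:main} from $1/2$ to $2/3$. By Lemma~\ref{lem:live}, at most $2g$ layers of the tight graph contain a merge, and cutting on both sides of each of them would be enough. The difficulty is that we can neither store this many indices nor recompute them within the space allowed.

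In the $\UL$ regime our algorithms run in polynomial time. For larger genus they try superpolynomially many seeds, and so, unlike the algorithm of \cite{vMP}, they are efficient only in space.

The embedding is used in one place, to bound the cycle rank through Lemma~\ref{lem:area}. Without it, Theorem~\ref{thm:layered} gives space $O(\log n\sqrt{\log\log n})$ for layered graphs of polylogarithmic genus. We do not know how to remove the extra factor.

Perfect matchings in bipartite graphs can be isolated with $O(\log n)$-bit weights up to genus $O(\log n)$ \cite{DKTV,GSTm}. It is natural to ask whether that bound can be raised as well. Our proof does not seem to carry over, since it depends on a path crossing each layer at a single vertex.

\end{document}
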